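\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathsf G}
\newcommand{\adj}{\mathrel{\mathsf G}}
\newcommand{\Go}{\mathcal G_0}
\newcommand{\Gi}{\mathcal G_1}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\rL}{\mathrm L}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\LM}{\Omega\text{-}\mathtt{LM}}
\newcommand{\CD}{\mathtt{CD}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\hoc}{\le_{\mathrm c}}
\newcommand{\emc}{\sqsubseteq_{\mathrm c}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{On ordinal and countable colourings of definable graphs in generic models}
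\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovei proved that in the Solovay model a real--ordinal definable (ROD) graph on reals has a ROD colouring by countable ordinals unless it receives a continuous homomorphism from the graph $\Go$. He asked when countably many colours suffice.

We prove that his dichotomy needs no inaccessible cardinal. It holds after the Levy collapse of any regular uncountable cardinal $\Omega$ of $\rL$, in particular in the Cohen model.

We then prove that restrictions of $\Go$ form a basis for the ROD graphs without a countable ROD colouring if and only if $\Omega$ is weakly compact in $\rL$. This basis theorem is equiconsistent with a weakly compact cardinal. Restrictions of another acyclic $\mathbf F_\sigma$ graph form a basis for every $\Omega$. No basis is small: its size is at least $\mathfrak c$ in $\mathbf{ZFC}$, and is $2^{\mathfrak c}$ in the Solovay model.
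\end{abstract}

\section*{Introduction}

Kechris, Solecki, and Todorcevic~\cite{kst} showed that a single graph accounts for every failure of countable Borel colourability among analytic graphs. Kanovei~\cite{k96,k97} extended this to all ROD graphs in the Solovay model. His extension uses an inaccessible cardinal, and it allows $\aleph_1$ colours. We remove the inaccessible, and we determine what happens with countably many colours.

We first fix the terminology. A \emph{graph} is a symmetric irreflexive relation. Unless stated otherwise its vertex set is $\D=2^\omega$, the set of \emph{reals}. The \emph{restriction} $\G\res X$ is the graph $\G\cap X^2$, and $X$ is \emph{discrete} if this graph is empty. A graph is \emph{locally countable} if all its connected components are countable. A \emph{colouring} gives different values to adjacent vertices. It is \emph{countable} if the values are integers. A ROD graph with a countable ROD colouring will be called \emph{$\omega$-colourable}.

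A \emph{homomorphism} is a map of vertices which sends edges to edges. We write $\G'\hoc\G$ if there is a continuous homomorphism of $\G'$ into $\G$, and $\G'\emc\G$ if there is an injective continuous one.

Fix a recursive sequence of tuples $\sigma_n\in2^n$ such that every binary tuple has an extension among them. The edges of $\Go$ join $\sigma_n\cat0\cat z$ to $\sigma_n\cat1\cat z$, for $n\in\omega$ and $z\in\D$.

\begin{theorem}[{\cite[6.3 and 6.6]{kst}}]\label{tkst}
An analytic graph $\G$ has no countable Borel colouring iff $\Go\hoc\G$. If $\G$ is locally countable or acyclic, this is also equivalent to $\Go\emc\G$.
\end{theorem}

Let $\cP_\alpha=\alpha^{<\omega}$, and let $\cP_{<\Omega}$ be the finite support product of the $\cP_\alpha$, $0<\alpha<\Omega$. We consider the following \emph{Levy model} hypothesis.
\begin{description}
\item[$\LM$:] $\Omega$ is a regular uncountable cardinal in $\rL$, and the universe is a $\cP_{<\Omega}$-generic extension of $\rL$.
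\end{description}
The \emph{Solovay model} is the case when $\Omega$ is inaccessible in $\rL$.

\begin{theorem}[Kanovei \cite{k96,k97}]\label{tkan}
In the Solovay model, exactly one of the following holds for each ROD graph $\G$.
\begin{enumerate}
\item[\rm(I)] $\G$ has a ROD colouring by countable ordinals.
\item[\rm(II)] $\Go\hoc\G$, and even $\Go\emc\G$ if $\G$ is locally countable or acyclic.
\end{enumerate}
\end{theorem}

Zapletal~\cite[6.5]{zap} has recently derived the basic dichotomy from axioms for the Solovay model, one of which is an inaccessibility axiom. Our first result shows that no large cardinal is needed.

\begin{theorem}\label{treg}
Assume $\LM$. Then every ROD graph $\G$ satisfies exactly one of {\rm(I)} and {\rm(II)}. If $\Omega$ is a successor cardinal in $\rL$ and $\G$ is locally countable, then the colouring in {\rm(I)} can be taken to be countable.
\end{theorem}

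For $\Omega=\omega_1^{\rL}$ the model is the extension of $\rL$ by $\aleph_1$ Cohen reals. Regularity cannot be dropped. For singular $\Omega$ the extension has the form $\rL[p]$ for a real $p$, so $\Go$ satisfies both (I) and (II) there.

Two problems accompany Theorem~\ref{tkan} in~\cite{k96}. The second, whether (II) always yields an injective map, has a negative answer by Lecomte~\cite{lec}. The first asks for a characterization of the $\omega$-colourable graphs. Particular graphs have been studied, most recently by Kanovei and Lyubetsky~\cite{kl}, but we know of no general answer. Consider the following \emph{countable dichotomy}.
\begin{description}
\item[$\CD$:] every ROD graph $\G$ satisfies exactly one of the statements
\begin{enumerate}
\item[(I$_\omega$)] $\G$ is $\omega$-colourable;
\item[(II$_\omega$)] $\Go\res X\hoc\G$ for some ROD set $X$ such that $\Go\res X$ is not $\omega$-colourable.
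\end{enumerate}
\end{description}
Thus $\CD$ says that every obstruction to a countable colouring is already present inside $\Go$.

\begin{theorem}\label{twc}
{\rm(a)} Assume $\LM$. Then $\CD$ holds if and only if $\Omega$ is weakly compact in $\rL$. For locally countable $\G$, the dichotomy {\rm(I$_\omega$)} vs.\ {\rm(II$_\omega$)} holds for every $\Omega$.

{\rm(b)} In $\mathbf{ZFC}$, $\CD$ implies that $\omega_1$ is weakly compact in $\rL$. Hence $\CD$ is equiconsistent with a weakly compact cardinal.
\end{theorem}

The witnesses in (a) are explicit. The homomorphism does not depend on $\G$, and $X$ belongs to each of the classes $\mathbf\Sigma^1_n$, $\mathbf\Pi^1_n$ which contains $\G$.

Weak compactness is needed only because $\Go$ is locally countable. Without this feature, a much softer argument gives a dichotomy for all $\Omega$.

\begin{theorem}\label{tacy}
There is an acyclic $\mathbf F_\sigma$ graph $\Gi$ such that $\LM$ implies $\CD$ with $\Gi$ in place of $\Go$.
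\end{theorem}

A \emph{basis} is a family of ROD graphs, none of them $\omega$-colourable, such that every ROD graph which is not $\omega$-colourable receives a ROD homomorphism from a member of the family. Theorems \ref{twc} and \ref{tacy} are basis theorems. They do not supply a separate test for which sets $X$ occur. One would prefer a basis consisting of a single graph, as in Theorem~\ref{tkst}, but this is impossible in every model.

Call two ROD graphs \emph{orthogonal} if every ROD graph with ROD homomorphisms into both of them is $\omega$-colourable.

\begin{theorem}\label{tanti}
{\rm(a)} In $\mathbf{ZFC}$ there are $\mathfrak c$ pairwise orthogonal $\mathbf\Pi^1_1$ graphs, none of which has any countable colouring. So every basis has size at least $\mathfrak c$.

{\rm(b)} In the Solovay model there are $2^{\mathfrak c}$ pairwise orthogonal ROD graphs which are not $\omega$-colourable. So every basis has size $2^{\mathfrak c}$. If $\Omega$ is weakly compact in $\rL$, these graphs can be chosen to have ROD homomorphisms into any given ROD graph which is not $\omega$-colourable. In particular, no such graph is then minimal.
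\end{theorem}

Part (a) has two predecessors. Hajnal~\cite{haj} found two $\aleph_1$-chromatic graphs with a countably chromatic product. He used disjoint stationary subsets of $\omega_1$, which need not be definable. A pair of $\mathbf\Pi^1_1$ graphs with a property close to orthogonality is shown in~\cite{kst} to exist consistently, see~\cite[3.4]{rs}. We do not know whether minimal graphs can exist when $\Omega$ is not weakly compact.

Section~\ref{smod} collects the facts about the models and about forcing with OD sets. It adapts~\cite{sol,k96} to arbitrary regular $\Omega$. Section~\ref{sconf} introduces finite approximations to homomorphisms, in the manner of Miller~\cite{mil12,mil26}, and Section~\ref{sord} proves Theorem~\ref{treg}.

Section~\ref{scount} proves Theorem~\ref{twc}. Its main step is to force a partial homomorphism of $\Go$ together with a point of its domain. This converts a colouring of a certain restriction of $\Go$ into colourings of $\omega_1$ increasing pieces of $\G$. The tree property then decides whether the pieces can always be coloured coherently. Sections \ref{sacy} and \ref{santi} prove Theorems \ref{tacy} and \ref{tanti}.

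\subsection*{Notation}

$\OD[s]$ means definable from $s$ and ordinals. ROD means $\OD[p]$ for some real $p$. The empty tuple is $\Lambda$. Dense sets are understood to be open. Hereditarily finite objects used as colours are identified with integers.

Some graphs will be defined on sets of hereditarily countable objects. We turn them into graphs on reals by pulling them back along a fixed OD map of $\D$ onto $\mathrm{HC}$. This does not affect the existence of countable colourings, ROD or arbitrary, because an object can be given the least colour of its codes.

\section{Levy models}\label{smod}

We assume $\LM$ in Sections \ref{smod}--\ref{sord}.

\subsection{Intermediate models}

\begin{proposition}\label{levy}
We have $\omega_1=\Omega$. Let $s$ be a countable set of ordinals.
\begin{enumerate}
\item For all sufficiently large $\alpha<\Omega$ there is a function $f$, $\cP_\alpha$-generic over $\rL$, with $s\in\rL[f]$.
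\item The universe is a $\cP_{<\Omega}$-generic extension of $\rL[s]$. Every $\OD[s]$ subset of $\rL[s]$ belongs to $\rL[s]$.
\item Let $Q\in\rL[s]$ be a forcing of cardinality $<\Omega$ in $\rL[s]$. Then every condition belongs to a filter $Q$-generic over $\rL[s]$. If such a filter has an $\OD[s]$ property, then it contains a condition $q$ such that all generic filters containing $q$ have that property.
\end{enumerate}
\end{proposition}

\begin{proof}
We recall the arguments of~\cite{sol}, to show that regularity is enough. They rest on \emph{absorption}: for infinite $\alpha$, an atomless forcing of size at most $|\alpha|$ which makes $\alpha$ countable is equivalent to $\cP_\alpha$ (see \cite[Ch.~26]{jech}).

By the $\Delta$-system lemma, $\cP_{<\Omega}$ has the $\Omega$-chain condition. So $\omega_1=\Omega$, and $s$ is added by $\cP_{<\alpha+1}$ for all large $\alpha<\Omega$. This forcing is equivalent to $\cP_\alpha$, which gives item 1.

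The model $\rL[f]$ so obtained is a generic extension of $\rL[s]$ by a suborder $\Sigma$ of $\cP_\alpha$ (Solovay's $\Sigma$-lemma, see \cite[Section 1.1]{k96}). Hence the universe is generic over $\rL[s]$ for $\Sigma\times\prod_{\alpha<\beta<\Omega}\cP_\beta$. By absorption this product is equivalent to $\cP_{<\Omega}$. By homogeneity, a statement with parameters in $\rL[s]$ is true iff $\cP_{<\Omega}$ forces it over $\rL[s]$. This gives item 2.

Each cone of $Q$ is absorbed by some $\cP_\alpha$, $\alpha<\Omega$, so the generic filters exist. The extension of $\rL[s]$ by such a filter is generated by a countable set of ordinals. By the previous paragraph, the given property is therefore expressed in that extension by a fixed formula. Now apply the forcing theorem.
\end{proof}

Let $p$ be a real. Then $\rL[p]$ satisfies GCH and is an extension of $\rL$ by a forcing of size $<\Omega$. So $\Omega$ remains inaccessible, or weakly compact, if it was so in $\rL$. By item 2, our arguments therefore relativize from $\rL$ and OD to $\rL[p]$ and $\OD[p]$. Accordingly, given finitely many ROD objects, we may assume that they are OD.

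\subsection{Basic sets}

Let $\omega\le\alpha<\Omega$ and $u\in\cP_\alpha$. Let $t\in\rL$ be a nice $\cP_\alpha$-name for a point of some finite power $\D^k$. The set
\[
X_{tu}=\{t^f: u\subset f\text{ and }f\text{ is $\cP_\alpha$-generic over }\rL\}
\]
is called \emph{basic}. It is OD. By Proposition~\ref{levy}, basic sets are nonempty, they cover each $\D^k$, and every OD subset of $X_{tu}$ is a union of sets $X_{tv}$ with $v\supseteq u$. By GCH in $\rL$ we can fix an OD enumeration $\ang{B_\xi:\xi<\Omega}$ of the basic sets.

A family is \emph{dense in} a basic set $B$ if it is dense in the collection of nonempty OD subsets of $B$, ordered by inclusion. The next lemma is a local form of the lemma on OD-generic filters in \cite[Section 2.2]{k96}.

\begin{lemma}\label{limit}
Let $Y_0\supseteq Y_1\supseteq\dots$ be nonempty OD subsets of a basic set $B$. If every OD family dense in $B$ contains some $Y_m$, then $\bigcap_mY_m\ne\emptyset$.
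\end{lemma}

\begin{proof}
Let $B=X_{tu}$. Let $R$ be the set of all $v\supseteq u$ in $\cP_\alpha$ such that $X_{tv}$ meets every $Y_m$. Then $u\in R$. The sequence of the $Y_m$ is $\OD[s]$ for some countable set of ordinals $s$, so $R\in\rL[s]$.

Let $v\in R$, and let $D\in\rL$ be dense in $\cP_\alpha$. Consider the nonempty OD subsets of $B$ which are either disjoint from $X_{tv}$ or included in some $X_{tw}$ with $v\subseteq w\in D$. They form an OD family dense in $B$. Hence some $Y_m$ is included in such an $X_{tw}$, and then $w\in R$. Thus $D\cap R$ is dense in $R$.

It follows that the union $f$ of a filter $R$-generic over $\rL[s]$ is $\cP_\alpha$-generic over $\rL$. If $t^f\notin Y_m$, then by Proposition~\ref{levy}(3) the set $X_{tv}$ misses $Y_m$ for all long enough $v\subset f$. This is impossible, as these $v$ belong to $R$.
\end{proof}

\section{Configurations}\label{sconf}

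A \emph{trace} of length $n\le\omega$ is a function $\tau:\prod_{k<n}I_k\to2^n$, where each $I_k$ is a nonempty subset of $\{0,1\}$, such that
\[
u\res k=v\res k\quad\text{implies}\quad\tau(u)\res k=\tau(v)\res k .
\]
A trace induces a trace of each smaller length, which it is said to \emph{extend}. The finite traces form a finitely branching tree. Its branches correspond to the infinite traces, and every infinite trace is a continuous function.

As in~\cite{k96}, a \emph{crucial pair} is a pair of tuples $\sigma_k\cat0\cat w$, $\sigma_k\cat1\cat w$. Fix an OD graph $\G$. For a finite trace $\tau$, a \emph{$\tau$-configuration} is a family of reals $x=\ang{x_u:u\in\dom\tau}$ such that
\begin{itemize}
\item $\tau(u)\subset x_u$ for all $u\in\dom\tau$, and
\item $x_u\adj x_v$ for all crucial pairs $u,v$ in $\dom\tau$.
\end{itemize}
We order $\dom\tau$ by the last differing digit, and so regard $x$ as a point of a finite power of $\D$.

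Suppose that $\tau'$ extends $\tau$, and that $r$ is a tuple with $u\cat r\in\dom\tau'$ for some (equivalently, every) $u\in\dom\tau$. If $x$ is a $\tau'$-configuration, then
\[
x[r]=\ang{x_{u\cat r}:u\in\dom\tau}
\]
is a $\tau$-configuration. For a set $P$ of $\tau'$-configurations put $P[r]=\{x[r]:x\in P\}$.

Let $\B_\alpha=\{B_\xi:\xi<\alpha\}$. Since $\Omega$ is regular, there is an OD closed unbounded set $C\subseteq\Omega$ such that each $\alpha\in C$ has the following two properties.
\begin{enumerate}
\item[C-1:] Every OD subset of a member of $\B_\alpha$ is a union of members of $\B_\alpha$.
\item[C-2:] If $P,Q\in\B_\alpha$ are subsets of $\D^k$, and $i<k$, then the set
$\{x\cat y:x\in P,\ y\in Q,\ x_i\adj y_i\}\subseteq\D^{2k}$
is empty or includes a member of $\B_\alpha$.
\end{enumerate}
Indeed, C-1 asks for fewer than $\Omega$ sets $X_{tv}$ for each member $X_{tu}$, and C-2 asks for one set for each triple $P,Q,i$.

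Fix $\alpha\in C$. A \emph{block} is a pair $\ang{\tau,P}$, where $\tau$ is a finite trace and $P\in\B_\alpha$ consists of $\tau$-configurations. Its \emph{length} is the length of $\tau$.

\begin{lemma}\label{block}
Let $\ang{\tau,P}$ and $\ang{\tau,Q}$ be blocks of length $n$.
\begin{enumerate}
\item For every $r\in2^{<\omega}$ there is a block $\ang{\tau',P'}$ such that $\tau'$ extends $\tau$, $\dom\tau'=\{u\cat r:u\in\dom\tau\}$, and $P'[r]\subseteq P$.
\item Suppose that $\sigma_n\in\dom\tau$, and that $x_{\sigma_n}\adj y_{\sigma_n}$ for some $x\in P$ and $y\in Q$. Then there is a block $\ang{\tau',P'}$ such that $\tau'$ extends $\tau$, $\dom\tau'=\dom\tau\times\{0,1\}$, $P'[0]\subseteq P$, and $P'[1]\subseteq Q$.
\item Suppose that $\ang{\tau',P'}$ is a block, $\tau'$ extends $\tau$, and $P'[r]\subseteq P$. If $\cX$ is dense in $P$, then there is a block $\ang{\tau',P''}$ with $P''\subseteq P'$ and $P''[r]\in\cX$.
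\end{enumerate}
\end{lemma}

\begin{proof}
1. Reindex each $x\in P$ by $x'_{u\cat r}=x_u$. No new crucial pairs arise. So $x'$ is a configuration for the trace $v\mapsto x'_v\res(n+|r|)$, which extends $\tau$. By C-1 we can shrink $P$ so that this trace is constant.

2. By C-2, some member of $\B_\alpha$ consists of concatenations $x'=x\cat y$ with $x\in P$, $y\in Q$, and $x_{\sigma_n}\adj y_{\sigma_n}$. Here $x'_{u\cat0}=x_u$ and $x'_{u\cat1}=y_u$. The only new crucial pair is $\sigma_n\cat0$, $\sigma_n\cat1$. Since $x$ and $y$ have the same trace, $v\mapsto x'_v\res(n+1)$ is a trace extending $\tau$, and $x'$ is a configuration for it. Use C-1 to make this trace constant.

3. Take $Y\in\cX$ with $Y\subseteq P'[r]$, and apply C-1 to the nonempty OD set $\{x\in P':x[r]\in Y\}$.
\end{proof}

We shall use two OD forcings made of blocks. Replacing each member of $\B_\alpha$ by its least index turns them into forcings in $\rL$ of size $<\Omega$, by Proposition~\ref{levy}(2). So Proposition~\ref{levy}(3) applies to them, and a generic filter meets every OD dense set. Such a filter is countable, hence is generated by a decreasing sequence of conditions.

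\section{Colourings by ordinals}\label{sord}

This section proves Theorem~\ref{treg}. We may assume that $\G$ is OD.

\subsection{The two cases exclude each other}

If both (I) and (II) hold, then $\Go$ has an $\OD[p]$ colouring by ordinals, for some real $p$. By Proposition~\ref{levy}(3) there is $u\in2^{<\omega}$ such that all Cohen reals over $\rL[p]$ extending $u$ have the same colour. Take $\sigma_n\supseteq u$ and a Cohen real $z$ over $\rL[p]$. Then the adjacent reals $\sigma_n\cat0\cat z$ and $\sigma_n\cat1\cat z$ have the same colour, a contradiction.

\subsection{The colouring and the homomorphism}

Let $A$ be the OD set of all reals which belong to no discrete OD set. If $A$ is empty, colour $x$ by the least $\xi<\Omega$ such that $B_\xi$ is discrete and contains $x$. This gives (I).

Suppose that $A\ne\emptyset$. Take $\alpha\in C$ such that $A$ includes a member of $\B_\alpha$. Let $\mathbb P$ consist of the blocks $\ang{\tau,P}$ such that $\dom\tau=2^n$ for some $n$, and all terms of all configurations in $P$ lie in $A$. It contains a block of length $0$. Put $\ang{\tau',P'}\le\ang{\tau,P}$ if $\tau'$ extends $\tau$ and $P'[r]\subseteq P$ for \emph{all} $r$ of the appropriate length.

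If $\ang{\tau,P}\in\mathbb P$ has length $n$, then $\{x_{\sigma_n}:x\in P\}$ is a nonempty OD subset of $A$, so it is not discrete. By Lemma~\ref{block}(2) with $Q=P$, the condition has a longer extension. Hence a generic filter $\Gamma\subseteq\mathbb P$ determines an infinite trace $d:\D\to\D$. We claim that $d$ is a homomorphism of $\Go$ into $\G$.

Let $a,a'$ be adjacent in $\Go$. Take $\ang{\tau,P}\in\Gamma$ of a length $n$ so large that $a=u\cat z$ and $a'=u'\cat z$ for a crucial pair $u,u'\in2^n$. Let $\ang{\tau_m,P_m}$, $m\in\omega$, be a decreasing sequence below $\ang{\tau,P}$ which generates $\Gamma$. Let $n+k_m$ be the length of $\tau_m$, and put $Y_m=P_m[z\res k_m]$. These are decreasing nonempty OD subsets of $P$.

Let $\cX$ be an OD family dense in $P$. By finitely many applications of Lemma~\ref{block}(3), the conditions $\ang{\tau',P'}$ with $P'[r]\in\cX$ for all appropriate $r$ are dense below $\ang{\tau,P}$. So $\cX$ contains some $Y_m$.

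Lemma~\ref{limit} now gives $x\in\bigcap_mY_m$. Since $x_u\supset\tau_m(u\cat(z\res k_m))$ for all $m$, we have $x_u=d(a)$. Similarly $x_{u'}=d(a')$. As $x$ is a configuration, $d(a)\adj d(a')$. Thus $\Go\hoc\G$.

\subsection{Locally countable and acyclic graphs}

The image of $\Go$ under $d\times d$ is a $\sigma$-compact subgraph of $\G$ which receives a continuous homomorphism from $\Go$. It is locally countable or acyclic whenever $\G$ is. In these cases Theorem~\ref{tkst} gives $\Go\emc\G$.

For the last claim of Theorem~\ref{treg} we introduce a notion which will be central in the next section. A ROD graph $\G$ is \emph{piecewise $\omega$-colourable} if there is a ROD sequence $\ang{Y_\alpha,c_\alpha:\alpha<\omega_1}$ such that the sets $Y_\alpha$ increase, their union is $\D$, and each $c_\alpha$ is a countable colouring of $\G\res Y_\alpha$.

\begin{lemma}[$\mathbf{ZFC}$]\label{lc}
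Let $\mathsf H$ be a locally countable ROD graph with a ROD homomorphism $h$ into a piecewise $\omega$-colourable graph. Then $\mathsf H$ is $\omega$-colourable.
\end{lemma}

\begin{proof}
Let $\alpha(x)$ be the least $\alpha$ such that $h$ maps the component of $x$ into $Y_\alpha$. Colour $x$ by $c_{\alpha(x)}(h(x))$.
\end{proof}

If $\Omega$ is a successor in $\rL$, then $\omega_1=\omega_1^{\rL[p]}$ for some real $p$. So there is a ROD sequence of injections of the countable ordinals into $\omega$. Every graph satisfying (I) is then piecewise $\omega$-colourable, and Lemma~\ref{lc} completes the proof of Theorem~\ref{treg}.\qed

\section{Countable colourings}\label{scount}

This section proves Theorem~\ref{twc}. Colourings pull back along homomorphisms, so (I$_\omega$) and (II$_\omega$) never hold together.

\subsection{The restriction associated with a graph}

We first place perfectly many copies of $\Go$ inside $\Go$, with no edges between different copies.

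\begin{lemma}\label{copies}
There is an OD continuous injection $\varphi:\D\times\D\to\D$ such that $\varphi(d,z)$ and $\varphi(d',z')$ are adjacent in $\Go$ iff $d=d'$ and $z,z'$ are adjacent in $\Go$.
\end{lemma}

\begin{proof}
Given $d$, define tuples $w_n$ by recursion. Let $w_n$ be the first tuple which begins with $d(n),d(n)$ and for which
\[
w_0\cat\sigma_n(0)\cat w_1\cat\sigma_n(1)\cat\cdots\cat w_{n-1}\cat\sigma_n(n-1)\cat w_n
\]
is one of the $\sigma_k$. Note that $w_n$ depends only on $d\res(n+1)$. Put
\[
\varphi(d,z)=w_0\cat z(0)\cat w_1\cat z(1)\cat\cdots.
\]

If $d\ne d'$, then $\varphi(d,z)$ and $\varphi(d',z')$ differ in at least two places. If $d=d'$, they differ exactly at the places of those digits $z(n)$ with $z(n)\ne z'(n)$. The part of $\varphi(d,z)$ before $z(n)$ is one of the $\sigma_k$ iff $z\res n=\sigma_n$, since there is only one $\sigma_k$ of each length. The lemma follows.
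\end{proof}

Identify the space of infinite traces, recursively, with a closed subset of $\D$. For a graph $\G$, let $Z_\G$ be the set of all pairs $\ang{d,z}$ such that $d$ is an infinite trace, $z\in\dom d$, and
\[
d(z)\adj d(z')\quad\text{for every $\Go$-neighbour $z'$ of $z$ in }\dom d .
\]
Put $X_\G=\varphi[Z_\G]$. (Graphs whose vertices are homomorphisms are used, for a different purpose, in~\cite{hom}.) The set $X_\G$ is ROD, $\mathbf\Sigma^1_n$, or $\mathbf\Pi^1_n$ whenever $\G$ is.

The map $\varphi(d,z)\mapsto d(z)$, defined when $z\in\dom d$, is continuous on a closed set. Extend it to a continuous $\pi:\D\to\D$. By Lemma~\ref{copies}, $\pi$ is a homomorphism of $\Go\res X_\G$ into $\G$, whatever $\G$ is.

\subsection{Colouring the pieces}

\begin{theorem}\label{key}
Assume $\LM$, and let $\G$ be a ROD graph. Then $\Go\res X_\G$ is $\omega$-colourable iff $\G$ is piecewise $\omega$-colourable.
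\end{theorem}

\begin{proof}
The implication from right to left follows from Lemma~\ref{lc}.

For the other one, we may assume that $\G$ and the given colouring are OD. So we have an OD map $c:Z_\G\to\omega$ such that $c(d,z)\ne c(d,z')$ whenever both pairs are in $Z_\G$ and $z,z'$ are adjacent in $\Go$.

For $\alpha\in C$, let $V_\alpha$ be the union of those members of $\B_\alpha$ which are subsets of $\D$. These sets increase and cover $\D$. It suffices to define, uniformly in $\alpha\in C$, an OD countable colouring $c_\alpha$ of $\G\res V_\alpha$.

Let $\mathbb Q$ consist of the triples $\ang{\tau,P,w}$, where $\ang{\tau,P}$ is a block and $w\in\dom\tau$. Put $\ang{\tau',P',w'}\le\ang{\tau,P,w}$ if $\tau'$ extends $\tau$, $w'=w\cat r$ for some $r$, and $P'[r]\subseteq P$ for \emph{this} $r$. By Lemma~\ref{block}(1), the third coordinate of a condition can be extended in any prescribed way. So a generic filter $\Gamma$ determines an infinite trace $d_\Gamma$ and a point $z_\Gamma\in\dom d_\Gamma$, the union of the third coordinates.

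\medskip
\emph{Step 1: $\ang{d_\Gamma,z_\Gamma}\in Z_\G$.}
Let $z'\in\dom d_\Gamma$ be a $\Go$-neighbour of $z_\Gamma$. Take $p=\ang{\tau,P,w}\in\Gamma$ of a length $n$ beyond the place where they differ. Let $\ang{\tau_m,P_m,w\cat r_m}$ be a decreasing sequence below $p$ which generates $\Gamma$.

By Lemma~\ref{block}(3) and genericity, the sets $P_m[r_m]\subseteq P$ satisfy the hypothesis of Lemma~\ref{limit}. Let $x$ belong to all of them. Then $x_u\supset\tau_m(u\cat r_m)$ for all $u\in\dom\tau$ and all $m$. Hence $x_w=d_\Gamma(z_\Gamma)$ and $x_{z'\res n}=d_\Gamma(z')$. These reals are adjacent in $\G$, because $w$ and $z'\res n$ form a crucial pair.

\medskip
\emph{Step 2: the definition of $c_\alpha$.}
Say that a condition $p$ \emph{decides} $i$ if $c(d_\Gamma,z_\Gamma)=i$ for all generic $\Gamma$ containing $p$. Call $\ang{\tau,P,w}$ \emph{ready} if it decides some $i$ and $w$ is one of the $\sigma_n$. The ready conditions are cofinal in $\mathbb Q$: first decide the colour by Proposition~\ref{levy}(3), and then extend $w$ to some $\sigma_n$.

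The sets $P[w]=\{x_w:x\in P\}$, for ready $\ang{\tau,P,w}$, cover $V_\alpha$. Otherwise the uncovered part, which is OD, includes some $B\in\B_\alpha$ by C-1. This $B$ gives a condition of length $0$. Any ready extension $\ang{\tau,P,w}$ of it has $\emptyset\ne P[w]\subseteq B$, a contradiction.

For $x\in V_\alpha$, let $c_\alpha(x)$ be the first pair $\ang{\tau,i}$ such that $x\in P[w]$ for some ready condition $\ang{\tau,P,w}$ deciding $i$. There are only countably many such pairs.

\medskip
\emph{Step 3: $c_\alpha$ is a colouring.}
Suppose that adjacent reals $x^0,x^1$ receive the same value $\ang{\tau,i}$. Let $p^j=\ang{\tau,P^j,\sigma_n}$, $j=0,1$, be witnesses. By Lemma~\ref{block}(2) there is a block $\ang{\tau',P'}$ such that
\[
q^j=\ang{\tau',P',\sigma_n\cat j}\le p^j\qquad(j=0,1).
\]
The conditions below $q^j$ are the $\ang{\tau'',P'',\sigma_n\cat j\cat r}$ such that $\tau''$ extends $\tau'$ and $P''[r]\subseteq P'$. Neither this requirement nor the order between such conditions depends on $j$. So changing digit $n$ of the third coordinate is an OD isomorphism of the cone below $q^0$ onto the cone below $q^1$.

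This isomorphism carries a generic filter $\Gamma\ni q^0$ to a generic filter $\Gamma'\ni q^1$. We have $d_\Gamma=d_{\Gamma'}$, and $z_\Gamma,z_{\Gamma'}$ are adjacent in $\Go$. But $c$ takes the value $i$ on both pairs, since $p^0$ and $p^1$ decide $i$. This is a contradiction.
\end{proof}

Suppose that $\G$ fails (II$_\omega$). Then $\Go\res X_\G$ is $\omega$-colourable, so $\G$ is piecewise $\omega$-colourable. If $\G$ is locally countable, Lemma~\ref{lc} gives (I$_\omega$). This proves the last claim of Theorem~\ref{twc}(a).

\subsection{The weakly compact case}\label{swc}

Assume $\LM$ with $\Omega$ weakly compact in $\rL$. Suppose that $\Go\res X_\G$ is $\omega$-colourable. We show that $\G$ is $\omega$-colourable, which proves $\CD$.

Keep the assumptions and notation of the last proof. Consider the pairs $\ang{\alpha,e}$, where $\alpha\in C$ and $e:V_\alpha\to\omega$ is an OD colouring of $\G\res V_\alpha$. Ordered by $\le$ in the first coordinate and by extension in the second, they form a tree. Its height is $\Omega$, because it contains all pairs $\ang{\alpha,c_\alpha}$.

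By C-1, a node $\ang{\alpha,e}$ is determined by $\alpha$ and the set
\[
\{\ang{\xi,i}\in\alpha\times\omega:B_\xi\subseteq e^{-1}(i)\}.
\]
This set is OD, hence constructible. Thus the tree is OD isomorphic to a tree in $\rL$ whose levels have size $<\Omega$ in $\rL$. By weak compactness the latter has a cofinal branch in $\rL$. The union of the corresponding colourings is an OD countable colouring of $\G$.

\subsection{Necessity of weak compactness}

We now argue in $\mathbf{ZFC}$, and suppose that $\omega_1$ is not weakly compact in $\rL$. We construct a piecewise $\omega$-colourable ROD graph which has no countable colouring at all. Such a graph fails (I$_\omega$), and it fails (II$_\omega$) by Lemma~\ref{lc}. This will prove Theorem~\ref{twc}(b) and the remaining implication of (a).

Shelah~\cite{she} constructed graphs with a related incompactness property inside $\rL$. We need a graph which stays uncountably chromatic in the universe, and we obtain one from a tree. The next lemma is due to Silver, see~\cite{hs}.

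\begin{lemma}
For some real $p$, there is a tree $T\in\rL[p]$ with hereditarily countable nodes which is an Aronszajn tree in the universe.
\end{lemma}

\begin{proof}
Let $\kappa=\omega_1$. If $\kappa$ is a successor in $\rL$, then $\kappa=\omega_1^{\rL[p]}$ for some $p$, and a special Aronszajn tree of $\rL[p]$ will do.

Otherwise $\kappa$ is inaccessible in $\rL$, and $\rL$ has a $\kappa$-Aronszajn tree $S$ on the set $\kappa$. Working in $\rL$, choose $\rL_\beta\prec\rL_{\kappa^+}$ of size $\kappa$ with $S\in\rL_\beta$, and list the subsets of $\kappa$ in $\rL_\beta$ as $A_\xi$, $\xi<\kappa$. Let $T$ consist of those $t\in2^{<\kappa}\cap\rL$ for which unboundedly many $\gamma<\kappa$ satisfy
\[
\forall\xi\in\dom t\ \ (\gamma\in A_\xi\leftrightarrow t(\xi)=1).
\]
By inaccessibility in $\rL$, the levels of $T$ are nonempty and countable.

A cofinal branch would give an ultrafilter on the subsets of $\kappa$ in $\rL_\beta$, any countably many members of which have unbounded intersection. The ultrapower of $\rL_\beta$ would be well-founded, hence isomorphic to some $\rL_\gamma$, and the embedding $j$ would have critical point $\kappa$. A node of $j(S)$ on level $\kappa$ would then give a constructible cofinal branch of $S$, which is impossible.
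\end{proof}

Let $T_\alpha$ be level $\alpha$ of $T$, and let $t\res\alpha$ be the predecessor of $t$ on that level. The vertices of our graph are the functions $e:T_\alpha\to\omega$, $\alpha<\omega_1$. For $\alpha<\beta$, join $e:T_\alpha\to\omega$ to $e':T_\beta\to\omega$ if
\[
e(t\res\alpha)\ne e'(t)\quad\text{for all }t\in T_\beta .
\]
Let $t_\gamma$ be the $\rL[p]$-least node of $T_\gamma$. Then $e\mapsto e(t_\gamma\res\alpha)$ colours the vertices of levels $\alpha\le\gamma$. So the graph is piecewise $\omega$-colourable.

To show that it has no countable colouring, we use a standard diagonal argument.

\begin{lemma}\label{dom}
Let $I$ be countable and $c:\omega^I\to\omega$. There are $i\in\omega$ and a finite partial function $s$ from $I$ to $\omega$ with the following property. For every $g\in\omega^I$, some $e\supseteq s$ with $c(e)=i$ exceeds $g$ at all points outside $\dom s$.
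\end{lemma}

\begin{proof}
The case of finite $I$ is trivial, so let $I=\omega$. Suppose that each pair $i,s$ has a counterexample $g_{i,s}$. Define $e$ by recursion so that $e(n)>g_{i,e\res i}(n)$ for all $i\le n$. For $i=c(e)$ and $s=e\res i$, this contradicts the choice of $g_{i,s}$.
\end{proof}

Suppose that $c$ is a countable colouring of the graph. Lemma~\ref{dom} gives $i_\alpha$ and $s_\alpha$ for each level $T_\alpha$. Uncountably many of the $i_\alpha$ have the same value $i$.

A lemma of Baumgartner, Malitz, and Reinhardt (\cite{bmr}, \cite[Lemma 16.18]{jech}) says that among uncountably many pairwise disjoint finite subsets of an Aronszajn tree there are two such that no node of one is comparable with a node of the other. So there are $\alpha<\beta$ with $i_\alpha=i_\beta=i$ and $t\res\alpha\notin\dom s_\alpha$ for all $t\in\dom s_\beta$.

Choose $e\supseteq s_\alpha$ on level $\alpha$, of colour $i$, whose values outside $\dom s_\alpha$ exceed all values of $s_\beta$. Then choose $e'\supseteq s_\beta$ on level $\beta$, of colour $i$, with $e'(t)>e(t\res\alpha)$ for all $t\notin\dom s_\beta$. For $t\in\dom s_\beta$ we have $e'(t)<e(t\res\alpha)$. So $e$ and $e'$ are adjacent, a contradiction. This ends the proof of Theorem~\ref{twc}.\qed

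\section{An acyclic graph for all Levy models}\label{sacy}

This section proves Theorem~\ref{tacy}. We use an infinite version of Zykov's construction~\cite{zyk}, and destroy its cycles by passing to a covering graph.

\subsection{The graph}

Let $\mathcal L$ be the space of all maps $\ell:\omega^{<\omega}\to\D\cup\{*\}$, where $*$ is a new isolated point. Fix a recursive homeomorphism $\ell\mapsto\bar\ell$ of $\mathcal L$ onto $\D$. For $j\in\omega$, define $\ell_j\in\mathcal L$ by $\ell_j(s)=\ell(j\cat s)$.

Free groups are residually finite. So for each $k\ge1$ there is a finite group $F_k$ with elements $\gamma^k_{sn}$ ($s\in2^k$, $n\le k$) which satisfy no nonempty reduced relation of length at most $k$. Choose these data in $\rL$, and let $F=\prod_kF_k$. For $\ell\in\mathcal L$ and $n\in\omega$, define $g_{\ell n}\in F$ by
\[
g_{\ell n}(k)=\gamma^k_{\bar\ell\res k,\,n}\ \text{ if }k\ge n,\qquad g_{\ell n}(k)=1\ \text{ if }k<n .
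\]
The elements $g_{\ell n}$ satisfy no nonempty reduced relation, as one sees by looking at a sufficiently large coordinate.

Fix a recursive map $n\mapsto j(n)$ which takes every value in $\omega$ infinitely often. The graph $\Gi$ on $\mathcal L\times F$, a copy of $\D$, joins
\[
\ang{\ell,b}\quad\text{to}\quad\ang{\ell_{j(n)},\,g_{\ell n}b}\qquad(n\in\omega).
\]
It is clearly $\mathbf F_\sigma$. Each step along an edge multiplies the second coordinate by some $g_{\ell n}^{\pm1}$. The factors of two consecutive steps cancel only if the second step reverses the first. A cycle would therefore give a nonempty reduced relation. So $\Gi$ is acyclic.

\subsection{The dichotomy}

Assume $\LM$, and let $\G$ be a ROD graph. Let $Y$ be the set of all $\ell\in\mathcal L$ such that $\ell(\Lambda)\ne*$ and, for every $j$, either $\ell_j(\Lambda)=*$ or $\ell(\Lambda)\adj\ell_j(\Lambda)$. Put $X=Y\times F$. The map $\ang{\ell,b}\mapsto\ell(\Lambda)$, with $*$ replaced by a fixed real, witnesses $\Gi\res X\hoc\G$. It remains to convert a countable ROD colouring $c$ of $\Gi\res X$ into one of $\G$. We may assume that $\G$ and $c$ are OD.

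For $\ell\in Y$, let $c'(\ell)$ be the first pair $\ang{s,i}$, with $s\in F_1\times\dots\times F_k$ for some $k$, such that $c(\ell,b)=i$ for all $b\supset s$ Cohen generic over $\rL[\ell]$. Such a pair exists by Proposition~\ref{levy}(3).

If $\ell,\ell_j\in Y$, then $c'(\ell)\ne c'(\ell_j)$. Indeed, suppose that both equal $\ang{s,i}$. Take $n$ larger than the length of $s$ with $j(n)=j$, and take $b\supset s$ generic over $\rL[\ell]$. Then $g_{\ell n}b$ extends $s$ and is generic over $\rL[\ell]\supseteq\rL[\ell_j]$. So the adjacent vertices $\ang{\ell,b}$ and $\ang{\ell_j,g_{\ell n}b}$ both have colour $i$, a contradiction.

For a real $x$, put
\[
K(x)=\{c'(\ell):\ell\in Y,\ \ell(\Lambda)=x\},\qquad N(x)=\bigcup\{K(y):y\adj x\}.
\]
The set $N(x)$ is countable. Hence there is $\ell\in Y$ with $\ell(\Lambda)=x$ such that every member of $N(x)$ equals $c'(\ell_j)$ for some $j$ with $\ell_j\in Y$. (Let the unused $\ell_j$ be constantly $*$.) Then $c'(\ell)\in K(x)\setminus N(x)$.

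Colour $x$ by the first element of $K(x)\setminus N(x)$. If $y\adj x$, then the colour of $y$ lies in $N(x)$ and the colour of $x$ does not. So this is an OD countable colouring of $\G$.\qed

\section{Orthogonal graphs}\label{santi}

This section proves Theorem~\ref{tanti}. Both parts use a device of Hajnal~\cite{haj}: an enumeration carried by a vertex of one graph converts an ordinal carried by a vertex of the other graph into an integer.

\subsection{Coanalytic graphs}

We argue in $\mathbf{ZFC}$. In place of Hajnal's stationary sets we use order patterns, as in the graphs of Erd\H os and Rado~\cite{er}.

A \emph{vertex} is a triple $v=\ang{e,\vec\alpha,b}$. Here $e$ is a bijection of $\omega$ onto a countable ordinal, $\vec\alpha=\ang{\alpha_k:k\in\omega}$ is a strictly increasing sequence in the range of $e$, and $b\in\D$.

Let $\varepsilon\in2^\omega$ satisfy $\varepsilon(0)=0$. Let $v=\ang{e,\vec\alpha,b}$ and $v'=\ang{e',\vec\alpha',b'}$ be vertices with $b\ne b'$. Let $n$ be the length of the longest common initial segment of $b$ and $b'$, and put $\mu_k=\max\{\alpha_k,\alpha'_k\}$. Join $v$ and $v'$ by an edge of $\mathsf A_\varepsilon$ if the following hold for all $k\le n$ and $m<n$, possibly after exchanging $v$ and $v'$.
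\begin{enumerate}
\item[A-1:] $\alpha_k<\alpha'_k$ if $\varepsilon(k)=0$, and $\alpha_k>\alpha'_k$ if $\varepsilon(k)=1$.
\item[A-2:] If $k\ge1$, then $\min\{\alpha_k,\alpha'_k\}>\mu_{k-1}$.
\item[A-3:] If $e(m)<\alpha_0$ and $e'(m)<\alpha'_0$, then $e(m)=e'(m)$.
\item[A-4:] If $k\ge1$, $e(m)<\alpha_k$, and $e'(m)<\alpha'_k$, then $\min\{e(m),e'(m)\}<\mu_{k-1}$.
\end{enumerate}
Code a vertex by the wellordering of $\omega$ induced by $e$, the sequence of integers $e^{-1}(\alpha_k)$, and $b$. The set of codes is $\Pi^1_1$. On this set, comparisons between $e(m)$ and $e'(m')$ have both $\Sigma^1_1$ and $\Pi^1_1$ definitions. So $\mathsf A_\varepsilon$ becomes a $\mathbf\Pi^1_1$ graph on reals.

\begin{lemma}
If $\varepsilon\ne\delta$, then $\mathsf A_\varepsilon$ and $\mathsf A_\delta$ are orthogonal.
\end{lemma}

\begin{proof}
It suffices to give an OD countable colouring of the product graph. In this graph, $\ang{v,w}$ is adjacent to $\ang{v',w'}$ if $v,v'$ are adjacent in $\mathsf A_\varepsilon$ and $w,w'$ are adjacent in $\mathsf A_\delta$.

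Fix $l$ with $\varepsilon(l)\ne\delta(l)$. Let $v=\ang{e,\vec\alpha,b}$ and $w=\ang{f,\vec\beta,a}$. If $\alpha_k=\beta_k$ for all $k\le l$, colour $\ang{v,w}$ by $\ang{b\res l,a\res l}$.

Otherwise let $k\le l$ be least with $\alpha_k\ne\beta_k$. Put $m=f^{-1}(\alpha_k)$ if $\alpha_k<\beta_k$, and $m=e^{-1}(\beta_k)$ if $\beta_k<\alpha_k$. The colour now records $k$, the direction of the inequality, $m$, and the first $l+m+1$ digits of $b$ and of $a$.

Suppose that adjacent pairs $\ang{v,w}$ and $\ang{v',w'}$ have the same colour. The recorded digits ensure that A-1 to A-4 apply to both edges for all $k\le l$, and for the recorded $m$ if there is one.

In the first case, A-1 for $v,v'$ says that the pairs $\alpha_0,\alpha'_0$ and $\alpha_l,\alpha'_l$ are ordered alike iff $\varepsilon(l)=0$. By A-1 for $w,w'$, the same pairs are ordered alike iff $\delta(l)=0$. This is a contradiction.

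In the second case we may suppose that $\alpha_k=f(m)<\beta_k$ and $\alpha'_k=f'(m)<\beta'_k$. If $k=0$, then A-3 for $w,w'$ gives $\alpha_0=\alpha'_0$, contrary to A-1. If $k\ge1$, the two edges have the same $\mu_{k-1}$. Then A-4 for $w,w'$ gives $\min\{\alpha_k,\alpha'_k\}<\mu_{k-1}$, contrary to A-2 for $v,v'$.
\end{proof}

We need an iterated form of the pressing down lemma.

\begin{lemma}\label{press}
Let $Z$ be a set of increasing tuples $a=\ang{a_0,\dots,a_n}$ of countable ordinals, such that every club in $\omega_1$ includes the range of some $a\in Z$. For $a\in Z$ and $k\le n$, let $g_k(a)$ be a finite subset of $\omega\times a_k$. Then there is a nonempty $Z'\subseteq Z$ such that, for all $a\in Z'$ and $k\le n$, on the set $\{a'\in Z':a'\res k=a\res k\}$ the function $g_k$ is constant and the coordinate $a'_k$ is unbounded in $\omega_1$.
\end{lemma}

\begin{proof}
The case $n=0$ is Fodor's lemma. For $n>0$, let $Z_1$ be the set of $n$-tuples $a$ whose fibre $\{\beta:a\cat\beta\in Z\}$ is stationary. Every club includes the range of a member of $Z_1$. Otherwise its intersection with the diagonal intersection of clubs missing the nonstationary fibres would contradict the hypothesis on $Z$.

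By Fodor's lemma, shrink each stationary fibre to a stationary set on which $g_0,\dots,g_n$ are all constant. Now $g_0,\dots,g_{n-1}$ can be viewed as functions on $Z_1$. Apply the inductive hypothesis to them.
\end{proof}

\begin{lemma}
$\mathsf A_\varepsilon$ has no countable colouring.
\end{lemma}

\begin{proof}
Suppose that it has one. For each increasing $\omega$-sequence $\vec\alpha$ of countable ordinals, choose a suitable $e$. Then choose reals $b^0\ne b^1$ such that $\ang{e,\vec\alpha,b^0}$ and $\ang{e,\vec\alpha,b^1}$ have the same colour $i$. We may assume that $u\cat0\subset b^0$ and $u\cat1\subset b^1$ for some tuple $u$.

The club filter is countably complete. So there is a single pair $\ang{i,u}$ such that every club includes the range of a sequence $\vec\alpha$ associated with this pair. Let $n=|u|$, and let $Z$ be the set of restrictions to $n+1$ of all sequences associated with $\ang{i,u}$. For $a\in Z$, fix one such sequence extending $a$, and let $e_a$ be its enumeration. Put
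\[
g_k(a)=\{\ang{m,e_a(m)}:m<n,\ e_a(m)<a_k\},
\]
and let $Z'$ be given by Lemma~\ref{press}.

We choose $a,a'\in Z'$ coordinate by coordinate. Suppose that $a\res k$ and $a'\res k$ have been chosen, and that $\varepsilon(k)=0$. First choose $a_k$ above all coordinates chosen so far. If $k<n$, this determines $g_{k+1}(a)$. Then choose $a'_k$ above $a_k$ and, if $k<n$, above all ordinals occurring in $g_{k+1}(a)$. If $\varepsilon(k)=1$, exchange the roles of $a$ and $a'$ at this step.

Consider the vertex associated with $a$ and its real $b^0$, and the vertex associated with $a'$ and its real $b^1$. The common initial segment of these reals is $u$. Conditions A-1, A-2, and A-4 hold by construction. Condition A-3 holds because $g_0$ is constant on $Z'$. So we have two adjacent vertices of colour $i$, a contradiction.
\end{proof}

No member of a basis has ROD homomorphisms into two orthogonal graphs. Theorem~\ref{tanti}(a) follows.\qed

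\subsection{The Solovay model}

We first remove the parameter from a countable colouring. A similar use of generic collapsing functions occurs in~\cite[Section 4]{mil26}.

\begin{lemma}\label{param}
Assume $\LM$. Let $\omega\le\kappa<\Omega$, and let $f$ be $\cP_\kappa$-generic over $\rL$. If an OD graph has a countable $\OD[f]$ colouring, then it has an OD colouring by ordinals below $\kappa$.
\end{lemma}

\begin{proof}
Write $c_g$ for the object obtained by substituting $g$ for $f$ in the definition of the colouring. By Proposition~\ref{levy}(3) there is $u_0\subset f$ such that $c_g$ is a countable colouring for every $g\supset u_0$ generic over $\rL$.

For the same reason, each real $x$ has a pair $\ang{u,i}\in\cP_\kappa\times\omega$, with $u\supseteq u_0$, such that $c_g(x)=i$ for all $g\supset u$ generic over $\rL[x]$. Colour $x$ by the $\rL$-least such pair. If adjacent reals $x,y$ received the same pair, then any $g\supset u$ generic over $\rL[x,y]$ would give $c_g(x)=c_g(y)$, which is impossible. Finally, $\rL$ contains an injection of $\cP_\kappa\times\omega$ into $\kappa$.
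\end{proof}

In particular, under $\LM$ an OD graph is $\omega$-colourable iff it has an OD colouring whose range is bounded in $\omega_1$.

From now on assume $\LM$ with $\Omega$ inaccessible in $\rL$. Let $\mathsf E$ be the graph on pairs of reals which joins $\ang{z,x}$ to $\ang{z,y}$ whenever $x\ne y$ belong to $\rL[z]$. It is locally countable. It satisfies (I): colour $\ang{z,x}$ by the position of $x$ among the reals of $\rL[z]$. It is not $\omega$-colourable, since a countable $\OD[p]$ colouring would give an injection of $\D\cap\rL[p]$ into $\omega$ which belongs to $\rL[p]$. By Lemma~\ref{lc}, it is not even piecewise $\omega$-colourable.

\begin{proposition}\label{below}
Let $\G$ be a ROD graph which is not piecewise $\omega$-colourable. Then there are $\aleph_2$ pairwise orthogonal ROD graphs, none of them $\omega$-colourable, which have ROD homomorphisms into $\G$.
\end{proposition}

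\begin{proof}
We may assume that $\G$ satisfies (I). Indeed, otherwise $\Go\hoc\G$, and we replace $\G$ by $\Go\res X_{\mathsf E}$. This graph inherits (I) from $\mathsf E$. By Theorem~\ref{key} and Lemma~\ref{lc}, it is not piecewise $\omega$-colourable.

So let $\rho:\D\to\omega_1$ be a colouring of $\G$. We may assume that $\G$ and $\rho$ are OD. Put $\G_\lambda=\G\res\{x:\rho(x)<\lambda\}$. For each $\kappa<\Omega$, some $\G_\lambda$ with $\lambda<\Omega$ has no OD colouring by ordinals below $\kappa$. Otherwise the least such colourings, composed with one injection of $\kappa$ into $\omega$, would make $\G$ piecewise $\omega$-colourable. Hence there is an increasing OD sequence of infinite countable ordinals $\kappa_\xi$, $\xi<\Omega$, such that $\G_{\kappa_{\xi+1}}$ has no OD colouring by ordinals below $\kappa_\xi$.

For an unbounded set $S\subseteq\Omega$ in $\rL$, define a graph $\G^S$. Its vertices are the pairs $\ang{f,x}$ such that, for some $\xi\in S$, the function $f$ maps $\omega$ onto $\kappa_\xi$ and $\rho(x)<\kappa_{\xi+1}$. It joins $\ang{f,x}$ to $\ang{f,y}$ whenever $x\adj y$. The second projection is a homomorphism into $\G$.

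Suppose that $\G^S$ has a countable $\OD[p]$ colouring $c$. By Proposition~\ref{levy}(1), there are $\xi\in S$ and a $\cP_{\kappa_\xi}$-generic $f$ with $p\in\rL[f]$. Then $x\mapsto c(f,x)$ is a countable $\OD[f]$ colouring of $\G_{\kappa_{\xi+1}}$. By Lemma~\ref{param}, this contradicts the choice of $\kappa_{\xi+1}$.

Now let $S\cap S'$ be bounded. We colour the product of $\G^S$ and $\G^{S'}$. Consider a pair of vertices $\ang{f,x}$ and $\ang{f',x'}$, with indices $\xi$ and $\xi'$. Note that $f,f',\xi,\xi'$ do not change along edges of the product.
\begin{itemize}
\item If $\xi<\xi'$, then $\rho(x)<\kappa_{\xi'}$. Use the least $m$ with $f'(m)=\rho(x)$.
\item If $\xi'<\xi$, proceed symmetrically.
\item If $\xi=\xi'$, then $\rho(x)$ lies below a fixed countable ordinal. Use its image under a fixed injection of that ordinal into $\omega$.
\end{itemize}
This is a countable ROD colouring, so $\G^S$ and $\G^{S'}$ are orthogonal.

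Finally, $\rL$ contains $(\Omega^+)^{\rL}=\aleph_2$ unbounded subsets of $\Omega$ with pairwise bounded intersections.
\end{proof}

In the Solovay model $2^{\mathfrak c}=\aleph_2$. Applying Proposition~\ref{below} to $\mathsf E$ gives the first claim of Theorem~\ref{tanti}(b). If $\Omega$ is weakly compact in $\rL$, then piecewise $\omega$-colourable graphs are $\omega$-colourable, by Theorem~\ref{key} and Subsection~\ref{swc}. So the proposition applies to every ROD graph which is not $\omega$-colourable. This ends the proof of Theorem~\ref{tanti}.\qed

\begin{remark}
The injective clause of (II) has no counterpart in Theorems \ref{twc} and \ref{tacy} for the locally countable graph $\mathsf E$. Indeed, consider an acyclic $\OD[p]$ subgraph of $\mathsf E$. Its part over a fixed $z$ belongs to $\rL[p,z]$, and has a least $2$-colouring in that model. So every acyclic ROD graph with an injective ROD homomorphism into $\mathsf E$ has a ROD $2$-colouring.
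\end{remark}

\begin{thebibliography}{99}

\bibitem{bmr} J. Baumgartner, J. Malitz, and W. Reinhardt, Embedding trees in the rationals, \emph{Proc. Nat. Acad. Sci. USA} 67 (1970), 1748--1753.

\bibitem{hom} S. Brandt, Y.-J. Chang, J. Greb\'\i k, C. Grunau, V. Rozho\v n, and Z. Vidny\'anszky, On homomorphism graphs, \emph{Forum Math. Pi} 12 (2024).

\bibitem{er} P. Erd\H os and R. Rado, A construction of graphs without triangles having pre-assigned order and chromatic number, \emph{J. London Math. Soc.} 35 (1960), 445--448.

\bibitem{haj} A. Hajnal, The chromatic number of the product of two $\aleph_1$-chromatic graphs can be countable, \emph{Combinatorica} 5 (1985), 137--139.

\bibitem{hs} L. Harrington and S. Shelah, Some exact equiconsistency results in set theory, \emph{Notre Dame J. Formal Logic} 26 (1985), 178--188.

\bibitem{jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

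\bibitem{k96} V. Kanovei, On a dichotomy related to colourings of definable graphs in generic models, arXiv:math/9606205, 1996.

\bibitem{k97} V. Kanovei, Two dichotomy theorems on colourability of non-analytic graphs, \emph{Fund. Math.} 154 (1997), 183--201.

\bibitem{kl} V. Kanovei and V. Lyubetsky, Locally countable graphs of second projective class not generated by countably many projective functions, arXiv:2605.03126, 2026.

\bibitem{kst} A. S. Kechris, S. Solecki, and S. Todorcevic, Borel chromatic numbers, \emph{Adv. Math.} 141 (1999), 1--44.

\bibitem{lec} D. Lecomte, On minimal non-potentially closed subsets of the plane, \emph{Topology Appl.} 154 (2007), 241--262.

\bibitem{mil12} B. D. Miller, The graph-theoretic approach to descriptive set theory, \emph{Bull. Symbolic Logic} 18 (2012), 554--575.

\bibitem{mil26} B. Miller, Two generalizations of the $\mathbb G_0$ dichotomy, arXiv:2610.25587, 2026.

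\bibitem{rs} A. Rettich and L. Serafin, Projective chromatic numbers, arXiv:2604.21813, 2026.

\bibitem{she} S. Shelah, Incompactness for chromatic numbers of graphs, in \emph{A Tribute to Paul Erd\H os}, Cambridge Univ. Press, 1990, 361--371.

\bibitem{sol} R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.

\bibitem{zap} J. Zapletal, Independence relations in the Solovay model I, arXiv:2508.06449, 2025.

\bibitem{zyk} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949), 163--188.

\end{thebibliography}

\end{document}
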